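\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\di}{\operatorname{div}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title{\bf A sharp condition on the heat conductivity for global symmetric solutions of the full compressible Navier--Stokes equations with vacuum and large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spherically and cylindrically symmetric flows of a viscous, heat-conducting gas in an annular domain, with large initial data that may contain vacuum. For a positive $C^1$ heat conductivity $\kappa(\theta)$, we prove that all compatible $H^2$ data generate global strong solutions if and only if $\int_0^\infty\kappa(\theta)\,d\theta=\infty$. No growth bound or monotonicity is assumed. For $\kappa\simeq(1+\theta)^q$ and specific heat of order $1+\theta^r$ in the model of Wen and Zhu, this replaces their condition $q>r\ge0$ by the optimal condition $q\ge-1$. Constant conductivity is included, and so is vanishing bulk viscosity. When the integral converges, we give smooth data with vacuum for which the temperature blows up in finite time while the density and the velocity stay bounded. Without vacuum, the solution is global for every positive $\kappa$. The same results hold in one space dimension.
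\end{abstract}

\tableofcontents

\section{Introduction}

The density $\rho$, velocity $U$ and temperature $\theta$ of a viscous, heat-conducting gas in $\Omega\subset\mathbb R^d$ obey
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\nabla\cdot(\rho U)=0,\\
(\rho U)_t+\nabla\cdot(\rho U\otimes U)+\nabla P=\nabla\cdot\mathcal T,\\
(\rho e)_t+\nabla\cdot(\rho eU)+P\,\nabla\cdot U=\nabla\cdot(\kappa\nabla\theta)+\mathcal T:\nabla U.
\end{cases}
\end{equation}
Here $\mathcal T=\mu(\nabla U+\nabla U^{T})+\lambda(\nabla\cdot U)I_d$ is the viscous stress, $P$ is the pressure, $e$ is the internal energy and $\kappa=\kappa(\theta)$ is the heat conductivity. The viscosities are constants with $\mu>0$ and $2\mu+d\lambda\ge0$.

Away from vacuum, the large-data theory began with Kazhikhov and Shelukhin \cite{KS}, who treated the one-dimensional perfect gas with constant coefficients. Kawohl \cite{Kawohl} considered real gases whose conductivity grows at least quadratically, and Pan and Zhang \cite{PZ} considered the perfect gas with $\kappa=\theta^q$, $q\ge0$. For symmetric flows away from the origin we refer to Jiang \cite{Jiang} and to Frid and Shelukhin \cite{FS}. Wan and Wang \cite{WW} allow general temperature-dependent coefficients in an annulus, with large data when the adiabatic exponent is close to $1$. Gonin-Joubert \cite{GJ} studies the limit of vanishing conductivity in one dimension.

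If the domain contains the origin, symmetric weak solutions were constructed by Hoff and Jenssen \cite{HJ} and by Chen, Huang and Zhu \cite{CHZ}. Global regularity cannot be expected there in three dimensions: Gu and Huang \cite{GH} recently constructed radial imploding solutions of \eqref{NS} in $\mathbb R^3$ for certain adiabatic exponents.

When vacuum is present, Cho and Kim \cite{CK} obtained local strong solutions. Wen and Zhu proved global existence for large data, first in one dimension \cite{WZ1} and then for spherical and cylindrical symmetry in an annulus \cite{WZ}. They take $e=C_0Q(\theta)+e_c(\rho)$ and $P=\rho Q(\theta)+P_c(\rho)$ with
\[
Q'(\theta)\simeq1+\theta^r,\qquad \kappa(\theta)\simeq1+\theta^q,\qquad r\ge0.
\]
They require $q\ge2+2r$ in \cite{WZ1} and $q>r$ in \cite{WZ}. Li \cite{Li} settled the case of constant conductivity for the one-dimensional perfect gas. Recent work with vacuum includes Li, Lu and Shang \cite{LLS} on temperature-dependent coefficients in one dimension, and Lei and Song \cite{LS} on two-dimensional flows with $\kappa=\kappa_0\theta^q$, $q>0$, and a bulk viscosity that grows with the density.

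In this paper we determine exactly which conductivities give global strong solutions in the setting of \cite{WZ}. The answer is
\begin{equation}\label{sharp}
\int_0^\infty\kappa(\theta)\,d\theta=\infty .
\end{equation}
To our knowledge, both the sufficiency and the necessity of \eqref{sharp} are new even in one dimension.

In \cite{WZ}, the condition $q>r$ is needed to control the temperature by an entropy-type inequality. We use no such inequality. Instead we work with the effective viscous flux and with $K=\int_0^\theta\kappa$, and proceed in three stages.
\begin{itemize}
\item The first-order estimate is critical, and Gronwall's inequality does not close it. We close it by adding a multiple of the kinetic energy to the logarithm of the first-order energy (Lemma \ref{l:log}).
\item We compare the solution with its own earlier values, transported by the flow. This gives a Morrey estimate in time for the dissipation, and then a pointwise bound for the flux (Lemma \ref{l:flux}). Up to here the behavior of $\kappa$ at infinity plays no role.
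\item We dominate $\theta$ by the solution of a scalar problem which has a Lyapunov functional. This bounds $K(\theta)$, and hence $\theta$ if \eqref{sharp} holds (Lemma \ref{l:theta}).
\end{itemize}
Several of the tools are known. The density bound follows \cite{KS,FS}. The parabolic equation for the flux was exploited in one dimension by Li \cite{Li,Li2}, and logarithmic energy estimates go back at least to Desjardins \cite{Des}. The second stage adapts the variational inequality for gradient flows of convex functionals \cite{Br}. The blow-up proof uses a virial identity, in the spirit of Xin \cite{Xin}.

\medskip
\noindent{\bf Notations.}

(i) $I=[a,b]$ with $0<a<b<\infty$, and $m\ge0$ is an integer.

(ii) $\int\varphi=\int_I\varphi\,x^m\,dx$ and $\langle\varphi\rangle=\int\varphi/\int1$. An integral written with $dx$ or $dy$ has no implicit weight.

(iii) $\|\cdot\|_p$ is the norm of $L^p(I;x^mdx)$, and $H^k=H^k(I)$.

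(iv) $\di\varphi=x^{-m}(x^m\varphi)_x$ and $\dot\varphi=\varphi_t+u\varphi_x$, where $u$ is the radial velocity.

(v) $\beta=2\mu+\lambda$, $D=\di u$, and $G=\beta D-P$ is the effective viscous flux.

(vi) $K(\theta)=\int_0^\theta\kappa(s)\,ds$. We write $K$ for $K(\theta(x,t))$.

\medskip
Section 2 states the results and Section 3 collects some elementary facts. The three theorems are proved in Sections 4, 5 and 6.

\section{Main results}

\subsection{Global symmetric strong and classical solutions}

Let $\bu=(u,v,w)$ consist of the radial, angular and axial velocities. For symmetric flows, \eqref{NS} becomes
\begin{equation}\label{sys}
\begin{cases}
\dot\rho+\rho D=0,\\
\rho\dot u-\rho v^2/x+P_x=\beta D_x,\\
\rho\dot v+\rho uv/x=\mu(\di v)_x,\\
\rho\dot w=\mu\di w_x,\\
\rho\dot e+PD=\di(\kappa\theta_x)+\wp,
\end{cases}
\end{equation}
for $x\in I$ and $t>0$, where
\begin{equation}\label{wp}
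\begin{split}
\wp&=\lambda D^2+2\mu\Big(u_x^2+\frac{mu^2}{x^2}\Big)+\mu\Big(v_x-\frac vx\Big)^2+\mu w_x^2\\
&=\Big(\lambda+\frac{2\mu}{m+1}\Big)D^2+\frac{2\mu m}{m+1}\Big(u_x-\frac ux\Big)^2+\mu\Big(v_x-\frac vx\Big)^2+\mu w_x^2 .
\end{split}
\end{equation}
Cylindrical symmetry corresponds to $m=1$. Spherical symmetry corresponds to $m=d-1$ and $v=w=0$, and $m=0$ is the one-dimensional system. We always take $v=w=0$ when $m\ne1$. The initial and boundary conditions are
\begin{equation}\label{ibc}
(\rho,\bu,\theta)|_{t=0}=(\rho_0,\bu_0,\theta_0),\qquad (\bu,\theta_x)|_{x=a,b}=0 .
\end{equation}

\subsubsection{Assumptions}

\noindent$(A_1)$ $\mu>0$, $2\mu+(m+1)\lambda\ge0$ and $\beta>0$. (The last condition is automatic if $m\ge1$.)

\smallskip
\noindent$(A_2)$ $P=R\rho\theta+P_c(\rho)$ and $e=\theta+e_c(\rho)$, where $R>0$, $0\le P_c\in C^2[0,\infty)$, $P_c(0)=0$ and $\rho^2e_c'=P_c$.

\smallskip
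\noindent$(A_3)$ $\kappa\in C^1[0,\infty)$ and $\kappa>0$.

\smallskip
By $(A_1)$ we have $\wp\ge0$. By $(A_2)$ the last equation of \eqref{sys} reads
\begin{equation}\label{heat}
\rho\dot\theta-\di K_x=f,\qquad f:=\wp-R\rho\theta D,
\end{equation}
and we understand it in this form.

\begin{definition}\label{def}
The data are \emph{admissible} if $\rho_0,\theta_0\in H^2$ are nonnegative, $\rho_0\not\equiv0$, $\bu_0\in H^2\cap H^1_0$, $\theta_{0x}|_{x=a,b}=0$, and there are $g_1,\dots,g_4\in L^2$ such that, at $t=0$,
\begin{equation}\label{compat}
\big(G_x,\ \mu(\di v)_x,\ \mu\di w_x,\ \di K_x+\wp\big)=\sqrt{\rho_0}\,(g_1,g_2,g_3,g_4).
\end{equation}
A \emph{strong solution} on $[0,T]$ satisfies \eqref{sys} a.e., satisfies \eqref{ibc}, has $\rho,\theta\ge0$, and belongs to the class
\begin{equation}\label{class}
\begin{gathered}
(\rho,\bu,\theta)\in C([0,T];H^2),\qquad (\bu,K)\in L^2(0,T;H^3),\\
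(\bu_t,\theta_t)\in L^2(0,T;H^1),\qquad \sqrt\rho\,(\bu_t,\theta_t)\in L^\infty(0,T;L^2).
\end{gathered}
\end{equation}
\end{definition}

These are the data and the solutions of \cite{WZ}. Indeed, if $\kappa\in C^2$, as is assumed there, then \eqref{class} gives $\theta\in L^2(0,T;H^3)$. Condition \eqref{compat} is automatic if $\inf\rho_0>0$. It is also necessary for the existence of a solution in the class \eqref{class}, as one sees by letting $t\to0$ in the equations.

\subsubsection{Global strong solutions}

\begin{theorem}[Strong solutions]\label{th1}
Assume $(A_1)$--$(A_3)$ and let the data be admissible. Suppose that
\[
\text{\rm(i)}\quad\int_0^\infty\kappa(\theta)\,d\theta=\infty\qquad\text{or}\qquad\text{\rm(ii)}\quad\inf_I\rho_0>0 .
\]
Then \eqref{sys}, \eqref{ibc} has a unique strong solution on $[0,T]$ for every $T>0$.
\end{theorem}

\begin{remark}
Theorem \ref{th1} covers system \eqref{sys} with the state laws $e=C_0Q(\theta)+e_c(\rho)$, $P=\rho Q(\theta)+P_c(\rho)$ of \cite{WZ}, for every $Q\in C^2[0,\infty)$ with $Q\ge0$, $Q'>0$ and $Q(\infty)=\infty$. The relation $P=\rho^2e_\rho+\theta P_\theta$ imposed there is needed only at $\theta=0$, where it says $\rho^2e_c'=P_c+Q(0)\rho$. Take $C_0(Q(\theta)-Q(0))$ as the new temperature. Then $(A_2)$ and $(A_3)$ hold with $R=1/C_0$, cold pressure $P_c+Q(0)\rho$ and conductivity $\kappa/(C_0Q')$. The function $K(x,t)$ and the integral in (i) are unchanged.

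Thus for $\kappa\simeq(1+\theta)^q$ the condition $q>r$ is replaced by $q\ge-1$, whatever $r$ is. The hypotheses $2\mu+(m+1)\lambda>0$ and $\rho|e_c'|\le Ce_c$ of \cite{WZ} are not needed either.
\end{remark}

\begin{remark}
Condition (i) allows $\kappa=1$, $\kappa=\exp(e^\theta)$ and $\kappa=[(2+\theta)\log(2+\theta)]^{-1}$. It also allows conductivities with $\liminf\kappa=0$ and $\limsup\kappa=\infty$ at infinity. For $\kappa(0)=0$, see Remark \ref{r:deg}.
\end{remark}

\subsubsection{Global classical solutions}

Theorem \ref{th1} and the higher regularity theory of \cite{WZ} give the following.

\begin{theorem}[Classical solutions]\label{th2}
Assume $(A_1)$--$(A_3)$ and \eqref{sharp}. Suppose also that $m\ge1$, $2\mu+(m+1)\lambda>0$, $\rho e_c'\le Ce_c$ for some $C>0$, and $P_c,\kappa\in C^3[0,\infty)$. Let the data be admissible, with
\[
(\rho_0,\bu_0,\theta_0)\in H^3,\quad(\sqrt{\rho_0})_x\in L^\infty,\quad \sqrt{\rho_0}\,(g_1,g_2,g_3)\in H_0^1,\quad\sqrt{\rho_0}\,g_4\in H^1 .
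\]
Then for every $T>0$ the solution satisfies $\rho\in C([0,T];H^3)$ and $(\bu,\theta)\in L^\infty(0,T;H^3)\cap L^2(0,T;H^4)$.
\end{theorem}

\subsection{Blow-up for integrable conductivity}

\begin{theorem}[Blow-up]\label{th3}
Assume $(A_1)$--$(A_3)$ and $\int_0^\infty\kappa(\theta)\,d\theta<\infty$. There are admissible $C^\infty$ data, with $\bu_0=0$ and $\theta_0$ a positive constant, whose unique strong solution has a maximal time of existence $T^*\in(0,\infty)$. Moreover,
\[
\limsup_{t\nearrow T^*}\|\theta(t)\|_\infty=\infty,\qquad\sup_{t<T^*}\|(\rho,\bu,G)(t)\|_\infty<\infty .
\]
\end{theorem}

\begin{remark}
By Theorems \ref{th1} and \ref{th3}, all admissible data have global strong solutions if and only if \eqref{sharp} holds. In particular, the exponent $q=-1$ is optimal. The obstruction lies in the vacuum, where the heat produced by viscosity has to be conducted away at once. If $K$ is bounded, this limits the speed of the vacuum boundary, and a sufficiently hot gas cannot respect that limit.
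\end{remark}

\section{Preliminaries}

We use two elementary inequalities. If $\varphi\in H^1$, $\rho\ge0$ and $M=\int\rho>0$, then
\begin{equation}\label{sob}
\|\varphi\|_\infty^2\le C\|\varphi\|_2(\|\varphi\|_2+\|\varphi_x\|_2),\qquad
\|\varphi\|_\infty\le C\|\varphi_x\|_2+M^{-1/2}\|\sqrt\rho\,\varphi\|_2 .
\end{equation}

For a strong solution, let $X(y,t)$ be the flow: $X_t=u(X,t)$, $X(y,0)=y$. Put
\[
J=X_y>0,\qquad\alpha=X^m/J,\qquad\varrho(y)=y^m\rho_0(y).
\]
We keep the same letters for functions of the Lagrangian variables $(y,t)$, in which the material derivative is $\partial_t$. Then
\begin{equation}\label{lag}
J_t=u_xJ,\qquad\alpha_t=(mu/X-u_x)\alpha,\qquad\rho X^mJ=\varrho,
\end{equation}
and \eqref{heat} becomes
\begin{equation}\label{lagheat}
\varrho\,\theta_t-(\alpha K_y)_y=X^mJf .
\end{equation}
Extend $\kappa$ to a positive $C^1$ function on $\mathbb R$, and let $\mathbb E_T=H^1(0,T;L^2)\cap L^2(0,T;H^2)$.

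\begin{lemma}\label{l:comp}
Let $\inf\varrho>0$, and let $\vartheta_1,\vartheta_2\in\mathbb E_T$ have zero derivative at $y=a,b$. Suppose that, for some constant $A$,
\[
\varrho(\vartheta_1-\vartheta_2)_t-\big(\alpha(K(\vartheta_1)-K(\vartheta_2))_y\big)_y\le A\varrho|\vartheta_1-\vartheta_2| .
\]
If $\vartheta_1\le\vartheta_2$ at $t=0$, then $\vartheta_1\le\vartheta_2$ on $I\times[0,T]$.
\end{lemma}

\begin{proof}
Let $k=K(\vartheta_1)-K(\vartheta_2)$, which has the sign of $\vartheta_1-\vartheta_2$. Multiply by $\min\{k_+/\ve,1\}$, integrate, and let $\ve\to0$. This gives $\ddt\int_I\varrho(\vartheta_1-\vartheta_2)_+dy\le A\int_I\varrho(\vartheta_1-\vartheta_2)_+dy$.
\end{proof}

\begin{lemma}[Local existence without vacuum]\label{l:loc}
Assume $(A_1)$--$(A_3)$. For admissible data with $\inf\rho_0>0$ there is a strong solution with positive density on some interval $[0,T_0]$. The time $T_0$ depends on the data only through an upper bound for their $H^2$ norms and a positive lower bound for $\rho_0$.
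\end{lemma}

This is the classical local theory (see \cite{Tani,Valli,CK} for the multidimensional problem), and it is particularly simple here. In Lagrangian variables $\rho$ is given by \eqref{lag}, and $\mathcal U=(\bu,K)$ solves
\[
\mathcal U_t=(\rho J^2)^{-1}\operatorname{diag}(\beta,\mu,\mu,\kappa)\,\mathcal U_{yy}+\mathcal B(y,X,J,J_y,\mathcal U,\mathcal U_y).
\]
For short times, the usual linear iteration is bounded in the norms of \eqref{class} and contracts in $\mathbb E_{T_0}$. Lemma \ref{l:comp} and $\wp\ge0$ give $\theta\ge0$.

The same contraction solves the scalar problem \eqref{aux} below in $\mathbb E_{T_0}$. That solution can be continued as long as its $H^1$ norm stays bounded.

\section{Proof of Theorem \ref{th1}}

In Steps 1--6, $(\rho,\bu,\theta)$ is a strong solution on $[0,T]$ with positive density, and $M=\int\rho_0$. The positive constants $C$, $C_i$, $c$ depend on $T$, $I$, $m$, the constitutive laws, and upper bounds for $M^{-1}$, $\|(\rho_0,\bu_0,\theta_0)\|_{H^2}$ and $\|g_i\|_2$. They do not depend on $\inf\rho_0$, except in Steps 5 and 6 under hypothesis (ii).

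\emph{In Steps 1--4 the constants depend on $\kappa$ only through an upper bound for $\kappa$ on the interval $[0,\theta_*]$ defined in Step 1.} All the energy identities below are justified in the class \eqref{class} by mollifying in time in Lagrangian variables.

\bigskip
\noindent{\bf Step 1: Basic energy estimate}

\smallskip
Let $\Pi(\rho)=\rho\int_1^\rho P_c(s)s^{-2}ds$, with $\Pi(0)=0$. This function is continuous and bounded below.

\begin{lemma}\label{l:energy}
We have $\int\rho=M$ and $\int\rho(|\bu|^2+\theta)\le E$, where the constant $E$ does not depend on $\kappa$.
\end{lemma}

\begin{proof}
By \eqref{sys} and \eqref{ibc}, the mass and the total energy $\int(\frac12\rho|\bu|^2+\rho\theta+\Pi(\rho))$ are conserved.
\end{proof}

Set $\theta_*=\max\{\|\theta_0\|_\infty,E/M\}$. At each time there is a point where $\theta\le E/M$. Hence
\begin{equation}\label{Ksup}
\|K\|_\infty\le C(1+F^{1/2}),\qquad F:=\|K_x\|_2^2 .
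\end{equation}

\medskip
\noindent{\bf Step 2: Upper bound of the density}

\begin{lemma}\label{l:rho}
We have $\rho\le C$ and $\|P\|_1\le C$ on $[0,T]$.
\end{lemma}

\begin{proof}
Write the radial momentum equation as
\begin{equation}\label{mom}
(\rho u)_t+(\rho u^2)_x+\rho(mu^2-v^2)/x=G_x .
\end{equation}
Let $\phi_x=\rho u$ and $\langle\phi\rangle=0$. By Lemma \ref{l:energy}, $|\phi|\le C$. Taking primitives of zero mean in \eqref{mom} and using $\langle G\rangle=-\langle P\rangle$, we get $\dot\phi=G+\langle P\rangle+O(1)$. Since $\beta\dot\rho/\rho=-G-P$,
\begin{equation}\label{logrho}
(\partial_t+u\partial_x)(\beta\log\rho+\phi)=\langle P\rangle-P+O(1).
\end{equation}
Multiply by $\rho$ and integrate. As $\rho\log\rho\ge-1$, this yields $\int_0^T\!\int(\rho-\langle\rho\rangle)P\,dt\le C$. Distinguishing the cases $\rho>1+\langle\rho\rangle$ and $\rho\le1+\langle\rho\rangle$, we see that
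\[
P\le(\rho-\langle\rho\rangle)P+C(1+\rho\theta).
\]
Therefore $\int_0^T\langle P\rangle\,dt\le C$. Integrating \eqref{logrho} along the flow now bounds $\rho$. The bound for $\|P\|_1$ follows from Lemma \ref{l:energy}.
\end{proof}

\medskip
\noindent{\bf Step 3: $L^2$ estimate of the fluxes}

\smallskip
Define
\[
z=(z_1,z_2,z_3)=(G,\ v_x+v/x,\ xw_x),\qquad(n_1,n_2,n_3)=(m,1,-1),\qquad(\nu_1,\nu_2,\nu_3)=(\beta,\mu,\mu).
\]
The momentum equations say that
\begin{equation}\label{zx}
z_{1x}=\rho(\dot u-v^2/x),\qquad\mu z_{2x}=\rho(\dot v+uv/x),\qquad\mu z_{3x}=x\rho\dot w .
\end{equation}
We also have
\[
\dot D=\di\dot u-u_x^2-mu^2/x^2,\qquad\dot P=R(\di K_x+f)-(R\rho\theta+\rho P_c')D .
\]
Dividing \eqref{zx} by $\rho$ and differentiating, we obtain
\begin{equation}\label{zeq}
x^{n_i}\dot z_i=\Big(x^{n_i}\Big(\nu_i\frac{z_{ix}}\rho+j_i\Big)\Big)_x+x^{n_i}h_i,\qquad (z_{ix},j_i)|_{x=a,b}=0,
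\end{equation}
where $j_1=\beta v^2/x-RK_x$, $j_2=j_3=0$, and
\[
h_1=-\beta\Big(u_x^2+\frac{mu^2}{x^2}\Big)+(R\rho\theta+\rho P_c')D-Rf,\qquad h_2=-Dz_2,\qquad h_3=-\Big(u_x-\frac ux\Big)z_3 .
\]
The terms of size $(\rho\theta)^2$ cancel in $f$ and in $h_1$. Indeed, $u_x=D-mu/x$ and $\beta D-R\rho\theta=G+P_c$ give
\begin{align*}
f&=D\Big(G+P_c-\frac{4\mu mu}x\Big)+2\mu m(m+1)\frac{u^2}{x^2}+\mu\Big(z_2-\frac{2v}x\Big)^2+\mu\frac{z_3^2}{x^2},\\
h_1&=-D\Big(G+P_c-\rho P_c'-\frac{2\beta mu}x\Big)-\beta m(m+1)\frac{u^2}{x^2}-Rf .
\end{align*}
With $\ell=1+|z|+|\bu|$, Lemma \ref{l:rho} therefore gives
\begin{equation}\label{point}
-C\ell\le u_x\le C(\ell+\rho\theta),\qquad|f|+|h|\le C\ell(\ell+\rho\theta).
\end{equation}
The lower bound for $u_x$ uses $P\ge0$.

Introduce the functions of time
\[
N=1+\sum_i\int_Ix^{n_i}z_i^2\,dx,\quad B=\sum_i\nu_i\int_Ix^{n_i}\frac{z_{ix}^2}\rho\,dx,\quad Z=1+B+F,\quad\sigma=1+\|z\|_\infty .
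\]
We have $\|z_x\|_2^2\le CB$ and $\|D\|_1\le CN^{1/2}$. The boundary conditions, \eqref{sob}, \eqref{point} and $\int\rho\theta\le E$ then imply
\begin{gather}
\|\bu\|_\infty+\|u_x\|_1\le CN^{1/2},\qquad\sigma^2\le C(N+N^{1/2}B^{1/2}),\label{b1}\\
\|f\|_1+\|h\|_1+\|(|u|+|u_x|)z\|_1\le C(N+\sigma),\qquad\|j_1\|_2\le C(N+F^{1/2}).\label{b2}
\end{gather}

\begin{lemma}\label{l:log}
We have $\sup_{[0,T]}N+\int_0^TZ\,dt\le C$.
\end{lemma}

\begin{proof}
Multiply \eqref{zeq} by $2z_i$, integrate and sum over $i$. By \eqref{b2},
\begin{align*}
N'+2B&=-2\int j_1z_{1x}+\sum_i\int_I\big(2x^{n_i}h_iz_i+(x^{n_i}u)_xz_i^2\big)dx\\
&\le C(N+F^{1/2})B^{1/2}+C\sigma(N+\sigma).
\end{align*}
By \eqref{b1} and Young's inequality, $N'+B\le C_1F+CN^2$.

Let $\Psi(\theta)=\int_0^\theta K(s)\,ds$. Multiplying \eqref{heat} by $K$ and using \eqref{Ksup}, we get
\[
\ddt\int\rho\Psi(\theta)+F\le C(1+F^{1/2})(N+\sigma)\le\tfrac12F+C(N^2+\sigma^2).
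\]
Hence $Y=N+(2C_1+1)\int\rho\Psi(\theta)$ satisfies, again by \eqref{b1},
\begin{equation}\label{Y}
Y'+\tfrac12Z\le C_2N^2 .
\end{equation}

Now consider the kinetic energy $\mathcal K=\frac12\int\rho|\bu|^2$. By \eqref{zx},
\[
\mathcal K'=\int\Big(uz_{1x}+\mu vz_{2x}+\frac{\mu wz_{3x}}x\Big)=-\int\Big(\frac{G^2+GP}\beta+\mu z_2^2+\mu w_x^2\Big).
\]
The first expression and Lemma \ref{l:energy} give $|\mathcal K'|\le CB^{1/2}$. The second and $\|P\|_1\le C$ give
\begin{equation}\label{kin}
\mathcal K'+cN\le C\sigma .
\end{equation}
It follows that $N\le C(B^{1/2}+\sigma)$. Together with \eqref{b1}, this gives $N\le CZ^{1/2}$ and then $\sigma\le CZ^{3/8}$. Also $\int\rho\Psi(\theta)\le E\|K\|_\infty\le CZ^{1/2}$. Thus $N\le Y\le CZ^{1/2}$.

Divide \eqref{Y} by $Y$ to get $(\log Y)'+cZ^{1/2}\le C_2N$. Adding a large multiple of \eqref{kin}, we arrive at
\[
(\log Y+C_3\mathcal K)'\le CZ^{3/8}-cZ^{1/2}\le C .
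\]
So $Y\le C$ on $[0,T]$, and \eqref{Y} bounds $\int_0^TZ\,dt$.
\end{proof}

\medskip
\noindent{\bf Step 4: $L^\infty$ estimate of the fluxes}

\smallskip
By Lemma \ref{l:log}, the bounds \eqref{point}--\eqref{b2} now read
\begin{equation}\label{b3}
\begin{gathered}
\|\bu\|_\infty+\|u_x\|_1\le C,\qquad u_x\ge-C\sigma,\qquad\sigma^4\le C(1+B),\\
\|f\|_1+\|h\|_1\le C\sigma,\qquad\|j_1\|_2\le C(1+F^{1/2}).
\end{gathered}
\end{equation}
For $s\le t$, let $\varphi^s$ be the transport of $\varphi(\cdot,s)$ by the flow:
\[
\varphi^s(X(y,t),t)=\varphi(X(y,s),s).
\]
Its material derivative vanishes. Let $B^s(t)$ and $F^s(t)$ be $B(t)$ and $F(t)$ with $z,K$ replaced by $z^s,K^s$. By \eqref{lag},
\[
B^s(t)=\sum_i\nu_i\int_I\frac{X(y,t)^{n_i+m}}{\varrho(y)}\,z_{iy}(y,s)^2dy,\qquad F^s(t)=\int_I\alpha(y,t)K_y(y,s)^2dy .
\]
We have $|X_t|\le C$, $\alpha_t\le C\sigma\alpha$ and $\int_s^t\sigma\,d\tau\le C(t-s)^{3/4}$. Therefore
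\begin{equation}\label{transport}
B^s(t)\le e^{C(t-s)}B(s),\qquad F^s(t)\le e^{C(t-s)^{3/4}}F(s).
\end{equation}

\begin{lemma}\label{l:two}
There are constants $\Lambda,\Lambda'\ge1$ and $\tau_0\in(0,1]$ such that $V=B+\Lambda F+\Lambda'$ satisfies
\begin{equation}\label{key}
c\|(z-z^s)(t)\|_2^2+\int_s^tV(\tau)\,d\tau\le\frac32(t-s)V(s)
\end{equation}
whenever $0\le s\le t\le T$ and $t-s\le\tau_0$.
\end{lemma}

\begin{proof}
Fix $s$ and let $\ve=1/10$. Put $\zeta=z-z^s$ and
\[
\mathcal R_1(t)=\sum_i\int_Ix^{n_i}\zeta_i^2\,dx,\qquad\mathcal R_2(t)=2\int\rho\Big(\int_{\theta^s}^\theta\big(K(\xi)-K(\theta^s)\big)\,d\xi\Big).
\]
Both are nonnegative and vanish at $t=s$.

Multiply \eqref{zeq} by $2\zeta_i$ and use $2z_{ix}\zeta_{ix}\ge z_{ix}^2-(z^s_{ix})^2$. By \eqref{b3} and \eqref{transport},
\begin{align*}
\mathcal R_1'(t)+B(t)-B^s(t)&\le-2\int j_1\zeta_{1x}+\sum_i\int_I\big(2x^{n_i}h_i\zeta_i+(x^{n_i}u)_x\zeta_i^2\big)dx\\
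&\le C\big(1+F(t)^{1/2}\big)\big(B(t)+B(s)\big)^{1/2}+C\big(\sigma(t)^2+\sigma(s)^2\big)\\
&\le\ve\big(B(t)+B(s)\big)+C_4F(t)+C,
\end{align*}
with $C_4\ge1$. Likewise, multiply \eqref{heat} by $2(K-K^s)$ and use \eqref{Ksup} at the times $t$ and $s$:
\begin{align*}
\mathcal R_2'(t)+F(t)-F^s(t)&\le C\sigma(t)\big(1+F(t)^{1/2}+F(s)^{1/2}\big)\\
&\le\ve\big(F(t)+F(s)\big)+C\sigma(t)^2 .
\end{align*}
Take $\Lambda=C_4/\ve$, and choose $\tau_0$ so that the two factors in \eqref{transport} are at most $1+\ve$. Since $\Lambda C\sigma^2\le\ve B+C$, the two inequalities combine to
\[
(\mathcal R_1+\Lambda\mathcal R_2)'(t)+(1-2\ve)(B+\Lambda F)(t)\le(1+2\ve)(B+\Lambda F)(s)+C_5,
\]
with $C_5\ge1$. For $\Lambda'=C_5/(4\ve)$ this says $(\mathcal R_1+\Lambda\mathcal R_2)'(t)+\frac45V(t)\le\frac65V(s)$. Integrating in $t$ gives \eqref{key}.
\end{proof}

What matters in \eqref{key} is that the constant $\frac32$ is less than $2$.

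\begin{lemma}\label{l:flux}
We have $|z|\le C$ on $I\times[0,T]$. Consequently,
\begin{equation}\label{b4}
-C\le u_x\le C(1+\rho\theta),\qquad|f|\le C(1+\rho\theta).
\end{equation}
\end{lemma}

\begin{proof}
The function $V$ is continuous, and $V(0)\le C$ by \eqref{compat}. Fix $t\in(0,T]$. Put $\tau_1=\min\{t,\tau_0\}$ and
\[
\Phi(\tau)=\int_{t-\tau}^tV(s)\,ds,\qquad 0<\tau\le\tau_1 .
\]
Then $\Phi(\tau_1)\le C\tau_1$. This follows from Lemma \ref{l:log} if $\tau_1=\tau_0$, and from \eqref{key} with $s=0$ if $\tau_1=t$. By \eqref{key}, $\Phi\le\frac32\tau\Phi'$, so $\tau^{-2/3}\Phi(\tau)$ is nondecreasing. Hence
\[
\Phi(2^{-k}\tau_1)\le C\tau_12^{-2k/3},\qquad k=0,1,2,\dots
\]
We can therefore choose
\[
s_k\in[t-2^{-k}\tau_1,\ t-2^{-k-1}\tau_1]\quad\text{with}\quad V(s_k)\le C2^{k/3}.
\]
Let $\zeta^{(k)}=(z-z^{s_k})(\cdot,s_{k+1})$. By \eqref{key} and \eqref{transport},
\[
\|\zeta^{(k)}\|_2^2\le C2^{-k}V(s_k)\le C2^{-2k/3},\qquad\|\zeta^{(k)}_x\|_2^2\le C\big(V(s_k)+V(s_{k+1})\big)\le C2^{k/3}.
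\]
So \eqref{sob} gives $\|\zeta^{(k)}\|_\infty\le C2^{-k/12}$. Transport preserves the supremum norm, and thus
\[
\sigma(s_{k+1})\le\sigma(s_k)+C2^{-k/12}.
\]
Since $\sigma(s_0)\le C$ by \eqref{b3}, and $\sigma$ is continuous, we conclude that $\sigma(t)\le C$. Now \eqref{b4} follows from \eqref{point}.
\end{proof}

\medskip
\noindent{\bf Step 5: Upper bound of the temperature}

\begin{lemma}\label{l:theta}
Under either hypothesis of Theorem \ref{th1}, $\theta\le C$ on $I\times[0,T]$.
\end{lemma}

\begin{proof}
We work in Lagrangian variables.

\emph{Case} (i). Let $J_T(y)=J(y,T)$, so that $\int_IJ_T\,dy=b-a$. By \eqref{lag} and \eqref{b4}, $J_t\ge-CJ$ and $\alpha_t\le C\alpha$. In particular $J(y,t)\le CJ_T(y)$ for $t\le T$. Hence there is a constant $A\le C$ with
\[
X^mJf\le A(J_T+\varrho\theta).
\]
Let $\bar\theta$ solve
\begin{equation}\label{aux}
\varrho\bar\theta_t-(\alpha\bar K_y)_y=A(J_T+\varrho\bar\theta),\qquad\bar\theta_y|_{y=a,b}=0,\qquad\bar\theta|_{t=0}=\|\theta_0\|_\infty,
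\end{equation}
where $\bar K=K(\bar\theta)$. By \eqref{lagheat} and Lemma \ref{l:comp}, $0\le\theta\le\bar\theta$ as long as $\bar\theta$ exists.

Integrating \eqref{aux} over $I$ and using Gronwall's inequality gives $\int_I\varrho\bar\theta\,dy\le C$. So at each time $\bar\theta\le C$ at some point. Since $\int_I\alpha^{-1}dy\le a^{-m}(b-a)$, it follows that
\begin{equation}\label{barK}
\|\bar K\|_\infty\le C(1+\bar F^{1/2}),\qquad\bar F:=\int_I\alpha\bar K_y^2\,dy .
\end{equation}
Let $\Theta(\theta)=\int_0^\theta s\kappa(s)\,ds$, so that $0\le\Theta(\theta)\le\theta K(\theta)$. Multiply \eqref{aux} by $\bar K_t$. Because $J_T$ and $\varrho$ do not depend on time,
\[
\ddt\Big(\frac12\bar F-A\int_I\big(J_T\bar K+\varrho\Theta(\bar\theta)\big)dy\Big)+\int_I\varrho\kappa(\bar\theta)\bar\theta_t^2\,dy=\frac12\int_I\alpha_t\bar K_y^2\,dy\le C\bar F .
\]
Here $\bar F(0)=0$ and
\[
0\le\int_I\big(J_T\bar K+\varrho\Theta(\bar\theta)\big)dy\le\|\bar K\|_\infty\int_I(J_T+\varrho\bar\theta)\,dy\le C(1+\bar F^{1/2}).
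\]
Thus $\bar F(t)\le C+C\int_0^t\bar F\,ds$. By Gronwall's inequality and \eqref{barK}, $\bar F+\|\bar K\|_\infty\le C$.

Since $K(\infty)=\infty$, this bounds $\bar\theta$ by $K^{-1}(C)$. As $\alpha$ is positive and continuous on $I\times[0,T]$, the $H^1$ norm of $\bar\theta$ stays bounded too. So $\bar\theta$ exists on all of $[0,T]$, and $\theta\le\bar\theta\le C$.

\emph{Case} (ii). Let $S(t)=\|J\|_\infty+\|\theta\|_\infty$. By \eqref{lag}, \eqref{b4} and $\inf\varrho>0$, we have $J_t\le CS$ and $X^mJf\le C\varrho S$. Lemma \ref{l:comp} gives $\theta\le\|\theta_0\|_\infty+C\int_0^tS\,ds$. Hence $S(t)\le C+C\int_0^tS\,ds$, and $S\le C$.
\end{proof}

\medskip
\noindent{\bf Step 6: Higher-order estimates}

\smallskip
We now know that $\rho$, $\theta$, $\bu$, $\bu_x$, $f$, $J^{\pm1}$, $\kappa(\theta)^{\pm1}$ and $\kappa'(\theta)$ are bounded by $C$.

\begin{lemma}\label{l:high}
All the norms in \eqref{class} are bounded by $C$, and $\rho\ge c\inf\rho_0$.
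\end{lemma}

\begin{proof}
The lower bound follows from \eqref{lag}. Put $W=\int\rho\kappa(\theta)\dot\theta^2$. By \eqref{compat}, $Z(0)+W(0)\le C$.

\emph{Time derivatives.} We have
\[
\beta\di\dot u=\dot z_1+R\rho\dot\theta+O(1),\qquad\di\dot v=\dot z_2+O(1),\qquad x(\dot w)_x=\dot z_3+O(1).
\]
Since $\dot\bu$ vanishes at $a$ and $b$, it follows that
\begin{equation}\label{udot}
\|\dot\bu\|_{H^1}+\|\dot f\|_2\le C(1+\|\dot z\|_2+W^{1/2}).
\end{equation}
By \eqref{heat}, $\di j_1=O(1+\rho|\dot\theta|)$. Multiplying \eqref{zeq} by $2\dot z_i$ and \eqref{heat} by $2\dot K$, we get
\begin{gather*}
B'+c\|\dot z\|_2^2\le C(1+B+W),\\
\Big(F-2\int fK\Big)'+2W\le CF-2\int(\dot f+Df)K\le C(1+F+\|\dot z\|_2+W^{1/2}).
\end{gather*}
Add a small multiple of the first inequality to the second. Since $fK$ is bounded, Young's inequality, Lemma \ref{l:log} and \eqref{udot} give
\begin{equation}\label{lev2}
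\sup_{[0,T]}Z+\int_0^T\big(W+\|\dot\bu\|_{H^1}^2+\|\dot f\|_2^2\big)dt\le C .
\end{equation}

Next differentiate \eqref{lagheat} in $t$ and test with $2K_t$. In Lagrangian variables,
\begin{align*}
W'+2\int_I\alpha K_{yt}^2\,dy&=\int_I\big(\varrho\kappa'(\theta)\theta_t^3-2\alpha_tK_yK_{yt}+2(X^mJf)_tK_t\big)dy\\
&\le C\|K_t\|_\infty(1+W+\|\dot f\|_2)+C\|K_{yt}\|_2 .
\end{align*}
By \eqref{sob}, $\|K_t\|_\infty\le C(\|K_{yt}\|_2+W^{1/2})$. So $W'+c\|K_{yt}\|_2^2\le C(1+W^2+\|\dot f\|_2^2)$. By \eqref{lev2} and Gronwall's inequality,
\[
\sup_{[0,T]}W+\int_0^T\|\dot\theta\|_{H^1}^2dt\le C .
\]

\emph{Space derivatives.} Equation \eqref{heat} now bounds $K$, and hence $\theta$, in $L^\infty(0,T;H^2)$. By \eqref{lev2}, $z$ is bounded in $L^\infty(0,T;H^1)$. From $\beta\dot\rho=-\rho(G+P)$ we get $|\rho_{yt}|\le C(|\rho_y|+|G_y|+|\theta_y|)$ in Lagrangian variables, so $\|\rho\|_{H^1}\le C$. Since $\beta D=G+P$, this gives $\|\bu\|_{H^2}+\|f\|_{H^1}\le C$.

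As $H^1$ is an algebra, \eqref{zx} and \eqref{heat} then bound $z$ in $L^2(0,T;H^2)$ and $K$ in $L^2(0,T;H^3)$. Finally, the definition of $z$ and the twice differentiated continuity equation give
\[
\|\bu\|_{H^3}\le C(1+\|z\|_{H^2}+\|\rho_{xx}\|_2),\qquad\ddt\|\rho_{xx}\|_2^2\le C(1+\|\rho_{xx}\|_2^2+\|u\|_{H^3}^2).
\]
Gronwall's inequality bounds $\rho$ in $L^\infty(0,T;H^2)$ and $\bu$ in $L^2(0,T;H^3)$. The bounds for the Eulerian time derivatives follow from $\varphi_t=\dot\varphi-u\varphi_x$.
\end{proof}

\medskip
\noindent{\bf Approximation of the data and passage to the limit}

\smallskip
If $\inf\rho_0>0$, Lemmas \ref{l:loc} and \ref{l:high} give a global strong solution. This proves existence under (ii).

Under (i), replace $\rho_0$ by $\rho_0+\ve$ with $0<\ve<1$, and keep $\bu_0$ and $\theta_0$. This changes $G_x|_{t=0}$ by $O(\ve)$ in $L^2$, and leaves the other entries on the left of \eqref{compat} unchanged. So \eqref{compat} holds for the new data with $\|g_i^\ve\|_2\le\|g_i\|_2+C\sqrt\ve$. The corresponding global solutions therefore obey the upper bounds of Steps 1--6 uniformly in $\ve$.

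By the Aubin--Lions--Simon lemma, a subsequence converges in $C([0,T];C^1(I))$. The limit solves \eqref{sys}, \eqref{ibc} and inherits the bounds for the norms in \eqref{class}. We have $(\bu,K)\in L^2(0,T;H^3)\cap H^1(0,T;H^1)\subset C([0,T];H^2)$, and so $\theta\in C([0,T];H^2)$. The linear continuity equation with $u\in L^2(0,T;H^3)$ gives $\rho\in C([0,T];H^2)$.

\bigskip
\noindent{\bf Uniqueness}

\smallskip
This part uses only $(A_1)$--$(A_3)$. Take two strong solutions with the same data, indexed by $1$ and $2$, and denote differences by a tilde. Put $\omega_i=\rho_i/\kappa(\theta_i)$ and
\[
\chi=1+\|(\bu_{2t},\theta_{1t},\theta_{2t})\|_\infty^2\in L^1(0,T),\qquad S=\|\tilde\rho\|_2^2+\|\sqrt{\rho_1}\,\tilde\bu\|_2^2+\|\sqrt{\omega_1}\,\tilde K\|_2^2 .
\]
With constants depending on the two solutions,
\[
|\tilde P|+|\tilde\omega|\le C(|\tilde\rho|+\rho_1|\tilde K|),\qquad\|\tilde f\|_2\le C(\|\tilde\bu_x\|_2+S^{1/2}).
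\]
Test the differences of the continuity and momentum equations with $\tilde\rho$ and $\tilde\bu$. This gives
\[
\ddt\big(\|\tilde\rho\|_2^2+\|\sqrt{\rho_1}\,\tilde\bu\|_2^2\big)+c\|\tilde\bu_x\|_2^2\le C\chi S .
\]
The difference of the equations \eqref{heat} is
\[
\omega_1(\tilde K_t+u_1\tilde K_x)-\di\tilde K_x=\tilde f-\tilde\omega(K_{2t}+u_2K_{2x})-\omega_1\tilde uK_{2x}.
\]
Test it with $\tilde K$ and use the second inequality in \eqref{sob}:
\[
\ddt\|\sqrt{\omega_1}\,\tilde K\|_2^2+\|\tilde K_x\|_2^2\le C\|\tilde\bu_x\|_2^2+C\chi S .
\]
Add a small multiple of this inequality to the previous one. Gronwall's inequality gives $S=0$ and $(\tilde\bu_x,\tilde K_x)=0$. By \eqref{sob} the solutions coincide, and Theorem \ref{th1} is proved.\qed

\begin{remark}\label{r:deg}
If $\inf\theta_0>0$, Theorem \ref{th1} also holds, among solutions with positive temperature, for $\kappa\in C[0,\infty)\cap C^1(0,\infty)$ positive on $(0,\infty)$. An example is $\kappa=\theta^q$ with $q>0$. Indeed, modify $\kappa$ on a small interval $[0,\delta]$, keeping it uniformly bounded there, so that $(A_3)$ holds. By $\wp\ge0$ and \eqref{b4}, the approximate solutions satisfy $f\ge-C\rho\theta(1+\theta)$, with $C$ independent of $\delta$ and $\ve$. Lemma \ref{l:comp} then gives $\theta\ge c$ on $[0,T]$, with $c$ independent of $\delta$ and $\ve$. For $\delta<c$ the modification has no effect.
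\end{remark}

\section{Proof of Theorem \ref{th2}}

We use the theorem on classical solutions in \cite[Section 2.1.3]{WZ}, with $Q(\theta)=R\theta$, $r=0$ and $q=2$. It states that, under the hypotheses of Theorem \ref{th2} and the additional condition $\kappa\simeq1+\theta^2$, there is a global strong solution with the regularity asserted in Theorem \ref{th2}.

Fix $T>0$. The solution given by Theorem \ref{th1} has a finite maximal temperature $\theta_T$ on $I\times[0,T]$. Choose a positive $\hat\kappa\in C^3[0,\infty)$ which equals $\kappa$ on $[0,\theta_T+1]$ and equals $1+\theta^2$ for large $\theta$. On $[0,T]$ our solution also solves the problem with conductivity $\hat\kappa$. By uniqueness it coincides with the solution of \cite{WZ} for that problem.\qed

\section{Proof of Theorem \ref{th3}}

Let $K_\infty=\int_0^\infty\kappa\,d\theta<\infty$ and $x_0=(a+b)/2$. Fix $0\le\eta\in C_c^\infty(a,x_0)$ with $\int\eta^2=1$. For small $\delta>0$ take
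\begin{equation}\label{data}
\rho_0=\delta\eta^2,\qquad\bu_0=0,\qquad\theta_0=\delta^{-2}.
\end{equation}
These data are admissible, with $g_1=-2\sqrt\delta\,\eta'\,(R\theta_0+P_c'(\rho_0))$ and $g_2=g_3=g_4=0$. In any strong solution $v=w=0$, by the energy estimates for their linear equations. In the next two lemmas, the constants $C$, $c$, $t_1$ and $L$ do not depend on $\delta$.

\begin{lemma}\label{l:vac}
There is $t_1>0$ such that a strong solution on $[0,T]$ with data \eqref{data} satisfies $|G(b,t)|\le C$ for $t\le\min\{T,t_1\}$.
\end{lemma}

\begin{proof}
Let $\xi(t)=X(x_0,t)$. By \eqref{lag}, $\rho=P=0$ on $[\xi(t),b]$. There the momentum equation shows that $D=D_*(t)$ does not depend on $x$. Since $u(b,t)=0$,
\[
u=D_*\frac{x^{m+1}-b^{m+1}}{(m+1)x^m},\qquad u_x-\frac ux=D_*\Big(\frac bx\Big)^{m+1}\qquad\text{on }[\xi,b].
\]
By \eqref{wp}, $\wp\ge\beta D_*^2$ on this interval, and \eqref{heat} reduces to $-(x^mK_x)_x=x^m\wp$. As $K_x(b,t)=0$, we get $K_x\ge\beta D_*^2(b-x)$ on $[\xi,b]$. Integrating,
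\[
\tfrac12\beta D_*^2(b-\xi)^2\le K_\infty .
\]
Therefore $|\xi'|=|u(\xi,t)|\le(b/a)^m|D_*|(b-\xi)\le C$. So $b-\xi\ge(b-a)/4$ up to a fixed time $t_1$. Until then, $|G(b,t)|=\beta|D_*|\le C$.
\end{proof}

\begin{lemma}\label{l:no}
There is $L>0$ such that, for all small $\delta$, no strong solution with data \eqref{data} exists on $[0,L\delta]$.
\end{lemma}

\begin{proof}
Suppose that there is one, and that $L\delta\le t_1$. The constants $C,c$ below do not depend on $L$. Put $\mathcal E=\int\rho(\frac12u^2+\theta)$. Conservation of mass and energy gives
\begin{equation}\label{cons}
\int\rho=\delta,\qquad\mathcal E+\int\Pi(\rho)=\delta^{-1}+\int\Pi(\rho_0).
\end{equation}
Since $\Pi$ is bounded below, $\mathcal E\le2/\delta$ for small $\delta$. Hence $\int\rho|u|\le2$.

Let $\phi(x,t)=\int_x^b\rho u\,ds$, so that $|\phi|\le C$. By \eqref{mom} and Lemma \ref{l:vac},
\[
-\beta D\le-G=\dot\phi-G(b,t)+m\int_x^b\frac{\rho u^2}s\,ds\le\dot\phi+\frac C\delta .
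\]
Integrating $\dot\rho=-\rho D$ along the flow gives $\rho\le C\delta e^{CL}$. This is at most $1$ when $\delta$ is small in terms of $L$. Then $|\Pi(\rho)|\le C$, and \eqref{cons} gives $\mathcal E\ge1/(2\delta)$.

Let $\psi(x)=x^{-m}\int_a^xs^mds$. Then $\psi(a)=0$, $\di\psi=1$ and $\psi'=1-m\psi/x\ge1/(m+1)$. Using $\rho\dot u=G_x$ and $\int G=-\int P$, we find
\[
\ddt\int\rho u\psi=\int(\rho u^2\psi'+P)+b^m\psi(b)G(b,t)\ge c\,\mathcal E-C\ge\frac c{2\delta}-C .
\]
Integration over $[0,L\delta]$ yields $2\|\psi\|_\infty\ge cL/2-CL\delta$. This is false if $L=8\|\psi\|_\infty/c$ and $\delta$ is small.
\end{proof}

Fix $\delta$ as in Lemma \ref{l:no}. For each integer $n>\delta^{-2}$, choose a conductivity $\kappa_n$ which equals $\kappa$ on $[0,n]$ and satisfies $(A_3)$ and \eqref{sharp}. Theorem \ref{th1} gives a global solution for $\kappa_n$ with data \eqref{data}. Let $T_n>0$ be the first time at which its temperature reaches $n$. Up to that time it solves the original problem, so $T_n<L\delta$ by Lemma \ref{l:no}.

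By uniqueness these solutions extend one another, and $T_n$ increases strictly to a limit $T^*\le L\delta$. We obtain a strong solution on $[0,T^*)$ with $\|\theta(T_n)\|_\infty=n$. Thus $T^*$ is the maximal time of existence, and the temperature is unbounded.

Finally, the constants in Steps 1--4 of Section 4 involve $\kappa_n$ only on a fixed interval, so they are independent of $n$ for large $n$. The resulting pointwise bounds for $\rho$, $\bu$ and $G$ persist in the limit $\ve\to0$. Hence these functions are bounded on $I\times[0,T^*)$, and Theorem \ref{th3} is proved.\qed

\end{document}
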